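\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}
\renewcommand\theequation{\thethm.\alph{equation}}

\newcommand{\Aff}{\mathbb A}
\newcommand{\GG}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\hmtr}{HI_*(k)}
\newcommand{\modl}{\mathscr MCycl(k)}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}\ }
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

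\begin{document}

\title{Homotopy modules and cycle modules: a direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F42 (14C15, 19D45)}
\keywords{Sheaves with transfers, cycle modules, residues}

\begin{abstract}
D\'eglise proved that, over a perfect field, homotopy modules with transfers and Rost's cycle modules form equivalent categories. We give a short proof, with integral coefficients and in any characteristic. Residues are obtained from line bundles on curves, and transfers from the values of an unramified class at field-valued points. The proof uses no category of motives, no Gysin morphism, no deformation to the normal cone, and neither strict homotopy invariance nor the cancellation theorem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\head{Voevodsky's theory}
Let $k$ be a perfect field. A \emph{homotopy sheaf} is a homotopy invariant Nisnevich sheaf with transfers on smooth $k$-schemes. Its contraction $F_{-1}$ sends $X$ to the group of sections over $X\times\GG$ that vanish on $X\times\{1\}$. A \emph{homotopy module} is a sequence $(F_n)_{n\in\ZZ}$ of homotopy sheaves, each identified with the contraction of the next. Its generic stalks form a functor $\hat F_*$ on function fields.

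\head{Rost's theory}
A \emph{cycle module} $\phi$ is given on function fields only. It carries the four operations of Milnor K-theory: restriction, norm, multiplication by symbols and residue. For a connected smooth scheme $X$, the elements of $\phi(k(X))$ with no residue along the divisors of $X$ form a group $A^0(X,\phi)$.

\head{The comparison}
The following result comes from D\'eglise's thesis and is the main theorem of \cite{Deg11} (3.4 in the preprint, 3.7 in the journal).

\begin{thmi}[D\'eglise; \emph{cf.} \ref{thm:main}]
The assignments $F_*\mapsto\hat F_*$ and $\phi\mapsto A^0(-,\phi)$ are quasi-inverse equivalences between homotopy modules and cycle modules over $k$.
\end{thmi}

The proof in \cite{Deg11} rests on two earlier papers. Transfers on $A^0(-,\phi)$ come from \cite{Deg06}, which develops refined Gysin morphisms by deformation to the normal cone. Rost's axioms for $\hat F_*$ come from \cite{Deg08}, where they are deduced from the functoriality of Gysin triangles of geometric motives. To apply them to $F_*$ one needs the homotopy invariance of its cohomology. The two constructions are then compared through the Gersten resolution and a further deformation argument. Feld \cite{Fel} extended the theorem to Milnor--Witt cycle modules, using the six operations and fundamental classes.

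\head{The present proof}
We construct both functors from the definitions, by means of two observations.

First, near a discrete valuation with uniformizer $\pi$, every section of a homotopy module can be written, locally for the Nisnevich topology, as
\[
a=a_0+\{\pi\}b\qquad\text{with $a_0$ and $b$ regular.}
\]
We define the residue of $a$ to be the reduction of $b$. Four of Rost's five rules for residues are then immediate. What needs proof is that the expression exists, that the reduction is well defined, and that residues commute with norms. All three follow from Proposition \ref{prop:curve} on curves, where ramification and inseparability need no separate treatment.

Second, a class in $A^0(X,\phi)$ has a value at every field-valued point of $X$, and these values are compatible with specialization (Proposition \ref{prop:values}). A finite correspondence carries points to $0$-cycles, so it acts on such systems of values. The composition law for transfers then comes from the associativity of correspondences.

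Besides standard facts on correspondences and Milnor K-theory, we quote two results: Voevodsky's injectivity theorem for local rings (\ref{thm:inj}), and Rost's characterization of cycle modules by their behaviour on the affine line (\ref{thm:rost}). Each concerns only one of the two categories. No result of \cite{Deg06,Deg08,Deg11} enters the proof.

\head{Earlier ideas}
The pairing of \ref{num:pairing} is the action of the relative Picard group, due to Suslin and Voevodsky \cite{SV}. The use of the line bundle of the diagonal, and the identification of local cohomology with a contraction, go back to Voevodsky \cite[\S4]{Voe}. Our residues on curves are close to the local symbols of Rosenlicht and Serre. For homotopy sheaves such symbols were studied by Kahn and Yamazaki \cite[\S4]{KY}, using motives, and by Ivorra and R\"ulling \cite{IR}, who also describe transfers on curves by norms and specializations.

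A description of $A^0$ by values at points, with a variant of our continuity condition, is given by Pirisi \cite[\S6]{Pir}. Related descriptions of unramified sheaves appear in \cite[Ch.~2]{Mor} and \cite[\S4]{HKK}. Iterated specialization is due to Rost \cite[\S12]{Ros}, and the pairing with $0$-cycles is used by Merkurjev \cite{Mer}. Our contribution is to prove Propositions \ref{prop:curve} and \ref{prop:values} directly and to derive the whole equivalence from them.

\head{Plan of the work}
Section 1 constructs residues on curves. Section 2 attaches a homotopy module to a cycle module. Section 3 constructs the functor in the other direction and proves the theorem. Section 4 checks that our functors are those of \cite{Deg11}. We do not revisit the other results of that paper, such as those on $DM(k)$ and on the coniveau spectral sequence.

\section*{Notations}

The field $k$ is perfect. \emph{Smooth} means smooth, separated and of finite type over $k$. An \emph{essentially smooth} scheme is the spectrum of a regular $k$-algebra essentially of finite type. Such an algebra is a localization of a smooth one.

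A \emph{function field} is a finitely generated extension of $k$. A \emph{valuation} $v$ on a function field $E$ is a normalized discrete valuation whose ring $\cO_v$ is essentially of finite type over $k$. The transcendence degree of its residue field $\kappa(v)$ is one less than that of $E$. The integral closure of $\cO_v$ in a finite extension of $E$ is finite over $\cO_v$. A bar denotes reduction to $\kappa(v)$.

A \emph{neighbourhood} of $(E,v)$ is an extension $(E_1,v_1)$ such that $\cO_{v_1}$ is a localization of an \'etale $\cO_v$-algebra and $\kappa(v_1)=\kappa(v)$. The rings $\cO_{v_1}$ form a filtered system whose union is the henselization $\cO_v^h$.

Elements of graded groups are taken homogeneous, and we often omit degrees. The coordinate of $\Aff^1$ or $\GG$ is usually denoted $t$.

\section{Homotopy modules}

\subsection{Recollections on transfers}

\begin{num}\label{num:spans}
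Let $c(X,Y)$ be the group of finite correspondences from $X$ to $Y$, and let $F$ be a presheaf with transfers \cite[Lectures 1, 2]{MVW}. We define $F(S)$ and $c(S,Y)$ for essentially smooth $S$ by passing to the colimit. The group $c(S,Y)$ still consists of the cycles on $S\times Y$ whose components are finite and surjective over a component of $S$.

A diagram $S\leftarrow Z\to Y$, where $Z$ is any scheme finite and flat over $S$, defines a correspondence $[Z]$, the direct image in $S\times Y$ of the fundamental cycle of $Z$. For a second such diagram $Y\leftarrow Z'\to Y'$ we have
\begin{equation}\label{eq:spans}
[Z']\circ[Z]=[Z\times_YZ'].
\end{equation}
Indeed, composition is computed by Serre's Tor formula \cite[Ch.~V]{Ser}, and the higher Tor groups vanish because $Z'$ is flat over $Y$.

For $a\in F(Y)$ put $\Tr_{Z/S}(a)=[Z]^*a\in F(S)$. By spreading out, this makes sense for essentially smooth $Y$ as well. By \eqref{eq:spans}, traces are transitive and commute with base change in $S$. In particular, if $F$ is homotopy invariant and $Z$ is finite and flat over $\Aff^1_S$, the fibres of $Z$ over $0$ and $1$ define the same trace. For a finite extension of function fields we write $N_{L/E}\colon F(L)\to F(E)$ for the trace.
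\end{num}

\begin{thm}[Voevodsky; {\cite[11.1]{MVW}}]\label{thm:inj}
Let $F$ be a homotopy invariant presheaf with transfers and $x$ a point of a connected smooth scheme $X$. Then $F(\cO_{X,x})\to F(k(X))$ is injective.
\end{thm}

\begin{num}\label{num:inj}
We use two consequences. First, if $F$ is a homotopy sheaf and $S$ is connected and smooth or essentially smooth, Zariski gluing gives
\begin{equation}\label{eq:inter}
F(S)=\bigcap_{s\in S}F(\cO_{S,s})\subset F(k(S)).
\end{equation}
Elements of $F(\cO_{S,s})$ are called \emph{regular at $s$}. Second, a morphism of homotopy sheaves that is bijective on function fields is an isomorphism. Indeed, the theorem shows that its presheaf kernel and cokernel have zero Zariski stalks.
\end{num}

\subsection{Definition and action of units}

\begin{df}
A \emph{homotopy module} is a $\ZZ$-graded homotopy sheaf $F=F_*$ with isomorphisms of sheaves with transfers
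\[
\epsilon\colon F_n\xrightarrow{\ \sim\ }(F_{n+1})_{-1},\qquad
(F_{n+1})_{-1}(X)=\ker\big(F_{n+1}(X\times\GG)\xrightarrow{\,t=1\,}F_{n+1}(X)\big).
\]
Morphisms are graded morphisms commuting with $\epsilon$. The category is denoted $\hmtr$.
\end{df}

\begin{num}
Fix a homotopy module $F$ for the rest of this section. For $b\in F_n(S)$ and a unit $u$ on $S$, put
\[
\{u\}b=(\mathrm{id},u)^*\epsilon(b)\in F_{n+1}(S).
\]
This commutes with pullback in $S$. We have $\{1\}b=0$ and $\epsilon(b)=\{t\}b$. Thus every element of $F(S\times\GG)$ is uniquely of the form
\begin{equation}\label{eq:Gm}
c_0+\{t\}c,\qquad c_0,c\in F(S),
\end{equation}
and $c_0$ is its value at $t=1$.
\end{num}

\begin{lm}\label{lm:units}
Let $u,u'$ be units on an essentially smooth scheme $S$, and let $b\in F(S)$.
\begin{enumerate}
\item[(i)] $\{uu'\}b=\{u\}b+\{u'\}b$.
\item[(ii)] $\{u\}\{u'\}b=-\{u'\}\{u\}b$.
\item[(iii)] If $S'$ is essentially smooth, finite and flat over $S$, and $b'\in F(S')$, then $\Tr_{S'/S}(\{u\}b')=\{u\}\Tr_{S'/S}(b')$.
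\end{enumerate}
\end{lm}

\begin{proof}
For (i) and (ii) we follow an argument of Suslin and Voevodsky, also used in \cite{Deg11}. The polynomial
\[
(1-\lambda)(t-u)(t-u')+\lambda(t-uu')(t-1)
\]
is monic in $t$ with constant term $uu'$. Its zero scheme is finite and flat over the $\lambda$-line $\Aff^1_S$ and maps to $S\times\GG$. The traces of $\epsilon(b)$ at $\lambda=0$ and $\lambda=1$ are the two sides of (i).

The element $\{t\}\{t\}b$ vanishes at $t=1$, so it equals $\{t\}c$ for some $c\in F(S)$. Hence $\{u\}\{u\}b=\{u\}c$ is additive in $u$. Expanding it at $uu'$ gives (ii).

Finally, (iii) holds because $\epsilon$ commutes with transfers and traces commute with base change along $(\mathrm{id},u)$.
\end{proof}

\subsection{Residues on a curve}

Let $C$ be a connected regular projective curve over a function field $K$, not necessarily smooth over $K$. Put $E=K(C)$.

\begin{num}\label{num:pairing}
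Let $D$ be a nonempty finite set of closed points of $C$, with its reduced structure, and let $a\in F(C-D)$. Let $S$ be an essentially smooth scheme with a morphism to $\Spec K$, and put $C_S=C\times_KS$.

Call a section $\sigma$ of a line bundle on $C_S$ \emph{admissible} if it is invertible along $D_S$. Its zero scheme $Z(\sigma)$ lies in $(C-D)_S$, so it is both proper and affine over $S$, hence finite. The fibres of $C_S/S$ are Cohen--Macaulay curves, so $Z(\sigma)$ is a relative Cartier divisor, hence flat over $S$. Put
\[
a[\sigma]=\Tr_{Z(\sigma)/S}(a)\in F(S).
\]
Clearly $a[\sigma\sigma']=a[\sigma]+a[\sigma']$. If two admissible sections $\sigma,\sigma'$ of the same bundle agree on $D_S$, then $a[\sigma]=a[\sigma']$, because $(1-\lambda)\sigma+\lambda\sigma'$ is admissible over $\Aff^1_S$.

Now let $\cL$ be a line bundle on $C_S$ and $\theta$ a trivializing section of $\cL|_{D_S}$. Let $\cM$ be the pullback of a high power of an ample bundle on $C$. It is trivial on $D_S$. By Serre vanishing there are admissible sections $\tau$ of $\cM$ and $\sigma$ of $\cL\otimes\cM$ with $\sigma=\theta\tau$ on $D_S$. Put
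\[
\langle\cL,\theta\rangle a=a[\sigma]-a[\tau]\in F(S).
\]
Any other triple $(\cM',\sigma',\tau')$ with $\sigma'=\theta\tau'$ on $D_S$ gives the same result, since $\sigma\tau'$ and $\sigma'\tau$ agree on $D_S$. It follows that the pairing is additive in $a$ and in $(\cL,\theta)$, and commutes with base change in $S$. It is also unchanged if we remove from $D$ a point at which $a$ is regular, provided $D$ stays nonempty.
\end{num}

\begin{num}\label{num:res}
Let $a\in F(E)$ and let $z$ be a closed point of $C$. Choose $D\ni z$ such that $a\in F(C-D)$. For a function $u$ on $S$, let $\theta_z(u)$ be the function on $D_S$ equal to $u$ on $z_S$ and to $1$ elsewhere.

Over $S=\mathbb G_{m,K}$, the element $\langle\cO,\theta_z(t)\rangle a$ vanishes at $t=1$. By \eqref{eq:Gm} it equals $\{t\}\Res_z(a)$ for a unique element
\[
\Res_z(a)\in F(K).
\]
This element is additive in $a$ and independent of $D$. By base change, for every $S$ and every unit $u$ on $S$,
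\begin{equation}\label{eq:res}
\langle\cO,\theta_z(u)\rangle a=\{u\}\Res_z(a).
\end{equation}
\end{num}

\begin{prop}\label{prop:curve}
Let $z$ be a closed point of $C$, with local ring $\cO_z$ and uniformizer $\pi$.
\begin{enumerate}
\item[(i)] $\Res_z$ vanishes on $F(\cO_z)$.
\item[(ii)] Let $f\colon C'\to C$ be the normalization of $C$ in a finite extension $L/E$. For $a\in F(L)$,
\[
\Res_z(N_{L/E}\,a)=\sum_{f(z')=z}\Res_{z'}(a).
\]
\item[(iii)] For $b\in F(\cO_z)$, we have $\Res_z(\{\pi\}b)=N_{\kappa(z)/K}(\bar b)$.
\item[(iv)] If $\kappa(z)=K$, then $a-\{\pi\}\Res_z(a)\in F(\cO_z)$ for every $a\in F(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Choose $D$ with at least two points and remove $z$ from it. Then $\theta_z(t)$ becomes $1$.

(ii) Choose $D$ so that $a$ is regular outside $f^{-1}(D)$. By \eqref{eq:spans}, $(N_{L/E}\,a)[\sigma]=a[f^*\sigma]$ for every admissible $\sigma$. It remains to note that $f^*\theta_z(t)=\prod_{z'}\theta_{z'}(t)$.

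(iii) First take $C=\PP^1_K$, with coordinate $T$, and $c\in F(K)$. For $D=\{0,\infty\}$, the pairing with $(\cO,\theta_0(t))$ is computed by the sections $\sigma=T-t$ and $\tau=T-1$ of $\cO(\infty)$. It sends $\{T\}c$ to $\{t\}c-\{1\}c$. Hence $\Res_0(\{T\}c)=c$.

Now let $C$ be arbitrary. For every large integer $m$, Riemann--Roch provides a function whose only pole is $z$, of order exactly $m$, and which vanishes at the finitely many points where $b$ is not regular. Let $g\colon C\to\PP^1_K$ be its reciprocal. The fibre $g^{-1}(0)$ is the divisor $mz$, and $b$ is regular on $g^{-1}(\Aff^1_K)$. The norm $c$ of $b$ along $g$ therefore lies in $F(\Aff^1_K)=F(K)$. Evaluating it at $0$ gives
\[
c=m\,N_{\kappa(z)/K}(\bar b).
\]
By Lemma \ref{lm:units}(iii), the norm of $\{g\}b$ is $\{T\}c$. Since $g/\pi^m$ is a unit at $z$, (i) and (ii) give
\[
m\Res_z(\{\pi\}b)=\Res_z(\{g\}b)=\Res_0(\{T\}c)=m\,N_{\kappa(z)/K}(\bar b).
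\]
Subtracting the identities for $m+1$ and $m$ proves (iii).

(iv) Choose $D$ as in \ref{num:res}. Take $S=\Spec\cO_z$ and let $\Delta\subset C_S$ be the graph of $S\to C$. The curve $C$ is smooth over $K$ at the regular rational point $z$, so $\Delta$ is a Cartier divisor. Let $\delta$ be the canonical section of $\cO(\Delta)$. The divisor $\Delta$ misses $(D-z)_S$ and meets $z_S\simeq S$ in its reduced closed point. Hence
\[
\delta|_{D_S}=\theta_z(\pi)\,\theta
\]
for a trivialization $\theta$ of $\cO(\Delta)|_{D_S}$. Over the generic point of $S$, the section $\delta$ is admissible and $a[\delta]=a$. By additivity and \eqref{eq:res}, we obtain in $F(E)$
\[
a=\langle\cO(\Delta),\theta\rangle a+\{\pi\}\Res_z(a).
\]
The first term on the right is defined over $S$, so it lies in $F(\cO_z)$.
\end{proof}

\section{Cycle modules}

\subsection{Recollections}

\begin{num}\label{num:axioms}
A \emph{cycle premodule} \cite[(1.1)]{Ros} assigns to each function field $E$ a $\ZZ$-graded left $K_*^M(E)$-module $\phi(E)$. It comes with restrictions $a\mapsto a_L$ for all extensions $L/E$ and norms $N_{L/E}$ for finite extensions, both of degree $0$, and with residues $\partial_v\colon\phi(E)\to\phi(\kappa(v))$ of degree $-1$. The rules are as follows, where $y$ denotes a class in Milnor K-theory.
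\begin{itemize}
\item (R1a, R1b) Restrictions and norms are functorial.
\item (R1c) For $L/E$ finite and $E'/E$ arbitrary, $(N_{L/E}\,a)_{E'}=\sum_z\ell_z\,N_{\kappa(z)/E'}(a_{\kappa(z)})$. Here $z$ runs over $\Spec(L\otimes_EE')$ and $\ell_z$ is the length of the local ring.
\item (R2a, R2b, R2c) $(ya)_L=y_La_L$, \ $N(y_La)=yN(a)$, \ $N(ya_L)=N(y)a$.
\item (R3a) If $(L,w)$ extends $(E,v)$ with ramification index $e$, then $\partial_w(a_L)=e\,(\partial_va)_{\kappa(w)}$.
\item (R3b) For $L/E$ finite, $\partial_vN_{L/E}=\sum_{w|v}N_{\kappa(w)/\kappa(v)}\partial_w$.
\item (R3c, R3d) If $w$ is a valuation of $L$, trivial on $E$, with uniformizer $\pi$, then $\partial_w(a_L)=0$ and $\partial_w(\{\pi\}a_L)=a_{\kappa(w)}$.
\item (R3e) For $u\in\cO_v^\times$, $\partial_v(\{u\}a)=-\{\bar u\}\partial_va$.
\end{itemize}

Call $a$ \emph{unramified} at $v$ if $\partial_va=0$. For such $a$, the \emph{specialization} $s_v(a)=\partial_v(\{\pi\}a)$ does not depend on $\pi$, by (R3e). Moreover, for $f\in E^\times$ and $u\in\cO_v^\times$,
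\begin{equation}\label{eq:spec}
\partial_v(\{f\}a)=v(f)\,s_v(a),\qquad s_v(\{u\}a)=\{\bar u\}s_v(a).
\end{equation}
By (R3a), specialization commutes with extensions of ramification index $1$.

For $X$ essentially of finite type over $k$, one defines an operator $d$ on $\bigoplus_{x\in X}\phi(\kappa(x))$. On the summand $x$, it takes the residues along the divisors of the normalization of $\overline{\{x\}}$, and then their norms to the residue fields of $X$. The premodule is a \emph{cycle module} if each element has only finitely many nonzero such residues (FD), and $d\circ d=0$ (C). The category of cycle modules is denoted $\modl$.

For $X$ regular and connected, $A^0(X)=A^0(X,\phi)$ is the subgroup of $\phi(k(X))$ of elements unramified at all points of codimension $1$. It is extended additively to disjoint unions.
\end{num}

\begin{thm}[Rost; {\cite[(2.2), (2.3)]{Ros}}]\label{thm:rost}
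Let $\phi$ be a cycle premodule over the perfect field $k$.
\begin{enumerate}
\item[(i)] If $\phi$ is a cycle module, then $A^0(\Aff^1_E)=\phi(E)$ for every function field $E$.
\item[(ii)] Suppose that, for every $E$, each element of $\phi(E(t))$ has finitely many nonzero residues on $\Aff^1_E$, and that $\partial_\infty$ vanishes on $A^0(\Aff^1_E)$. Then $\phi$ is a cycle module.
\end{enumerate}
\end{thm}

\subsection{Values at points}

Fix a cycle module $\phi$ for the rest of this section. Let $R$ be a regular local ring essentially of finite type over $k$. If $f$ is part of a regular system of parameters, write $s_f$ for specialization at the $f$-adic valuation.

\begin{lm}\label{lm:commute}
The map $s_f$ sends $A^0(R)$ to $A^0(R/f)$. If $(f,g)$ is part of a regular system of parameters, then $s_gs_f=s_fs_g$ on $A^0(R)$.
\end{lm}

\begin{proof}
Let $a\in A^0(R)$. By \eqref{eq:spec}, the only component of $d(\{f\}a)$ is $s_fa$, at the prime $(f)$. So (C) gives $d(s_fa)=0$.

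Similarly, the only components of $d(\{f,g\}a)$ are $\{g\}s_fa$ at $(f)$ and $-\{f\}s_ga$ at $(g)$. So (C), read at the prime $(f,g)$, gives $s_gs_fa-s_fs_ga=0$.
\end{proof}

\begin{df}
For a smooth scheme $X$, let $F^\phi_n(X)$ be the group of rules $a$ that assign to each function field $E$ and each $x\in X(E)$ a value $a(x)\in\phi_n(E)$, subject to two conditions.
\begin{enumerate}
\item[(V1)] For every extension $L/E$, $a(x_L)=a(x)_L$.
\item[(V2)] For every valuation $v$ of $E$ and every $x\in X(\cO_v)$, the element $a(x_E)$ is unramified at $v$, and $s_v\,a(x_E)=a(\bar x)$.
\end{enumerate}
Composition of points with morphisms makes $F^\phi$ a graded presheaf.
\end{df}

\begin{lm}\label{lm:sheaf}
$F^\phi$ is a Nisnevich sheaf.
\end{lm}

\begin{proof}
The presheaf takes disjoint unions to products. Let $X'\to X$ be a Nisnevich cover, and let $a'\in F^\phi(X')$ have equal pullbacks to $X'\times_XX'$. Every $x\in X(E)$ lifts to some $x'\in X'(E)$, so we must put $a(x)=a'(x')$. This is independent of the lift and satisfies (V1). A point of $X(\cO_v)$ lifts to $X'$ over a neighbourhood of $v$, and (V2) can be checked there by (R3a).
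\end{proof}

\begin{prop}\label{prop:values}
Let $X$ be smooth and connected, with generic point $\eta$. Then $a\mapsto a(\eta)$ is an isomorphism $F^\phi(X)\to A^0(X)$.
\end{prop}

\begin{proof}
By (V2), $a(\eta)$ lies in $A^0(X)$. For $x\in X$, a regular system of parameters at $x$ gives a chain of points $\eta=x_0,\dots,x_r=x$ such that the local ring of $\overline{\{x_{i-1}\}}$ at $x_i$ is a discrete valuation ring. So $a(\eta)$ determines $a(x)$ by (V2), and then determines $a$ by (V1). This proves injectivity.

Now let $\rho\in A^0(X)$. By injectivity and Lemma \ref{lm:sheaf}, it suffices to find a preimage of $\rho$ Zariski locally. So assume there is an \'etale morphism $(t_1,\dots,t_r)\colon X\to\Aff^r$.

Let $O$ be a function field or the ring of a valuation, and let $x\in X(O)$. Let $R_x$ be the local ring of $X\times_k\Spec O$ at the closed point of the graph of $x$. This ring is regular and flat over $X$. Hence $k(X)$ embeds in $\Frac R_x$, and primes of height $1$ of $R_x$ lie over points of codimension at most $1$ of $X$. By (R3a) and (R3c), $\rho$ restricts to an element $\rho_x\in A^0(R_x)$.

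The elements $f_i=t_i\otimes1-1\otimes t_i(x)$ generate the kernel of $R_x\to O$. They form a regular system of parameters if $O$ is a field, and they do so together with a uniformizer $\pi$ of $O$ otherwise. By Lemma \ref{lm:commute} we may put
\[
a(x)=s_{f_r}\cdots s_{f_1}(\rho_x)\in A^0(O).
\]

\emph{Condition} (V1). For $x\in X(E)$, the flat map $R_x\to R_{x_L}$ sends each $f_i$ to $f_i$. At each of the $r$ steps we therefore have an extension of ramification index $1$, which commutes with specialization.

\emph{Condition} (V2). Let $x\in X(\cO_v)$. The ring $R_{x_E}$ is the localization of $R_x$ at $(f_1,\dots,f_r)$. So $a(x_E)=a(x)$, which is unramified at $v$. Also $R_x/\pi=R_{\bar x}$, so the $\pi$-adic valuation of $R_x$ is trivial on $k(X)$, and (R3d) gives $s_\pi\rho_x=\rho_{\bar x}$. Applying Lemma \ref{lm:commute} $r$ times, we get
\[
s_v\,a(x_E)=s_\pi s_{f_r}\cdots s_{f_1}\rho_x=s_{f_r}\cdots s_{f_1}s_\pi\rho_x=a(\bar x).
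\]

\emph{The generic value.} The ring $R_\eta$ contains $k(X)\otimes1$, so all $r$ valuations are trivial on this field. By (R3d), $a(\eta)$ is the restriction of $\rho$ along $k(X)\otimes1\to R_\eta\to k(X)$. This map is the identity, so $a(\eta)=\rho$.
\end{proof}

\subsection{The associated homotopy module}

\begin{num}\label{num:cycles}
Let $a\in F^\phi(Y)$. An element $\xi\in c(\Spec E,Y)$ is a $0$-cycle $\sum n_iy_i$ on $Y_E$. Put
\[
a(\xi)=\sum n_i\,N_{\kappa(y_i)/E}\,a(y_i)\in\phi(E).
\]
By (R2c), restriction followed by norm is multiplication by the degree. With (V1) and (R1b), this gives for any finite $E$-scheme $Z$ mapping to $Y$
\begin{equation}\label{eq:cycle}
a([Z])=\sum_{z\in Z}\ell_z\,N_{\kappa(z)/E}\,a(z).
\end{equation}
Let $L/E$ be any extension, and let $p\colon\Spec E\to\Spec E_0$ be finite, with transpose ${}^tp$. Formulas \eqref{eq:spans} and \eqref{eq:cycle}, with (R1c) and (R1b) respectively, give
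\begin{equation}\label{eq:mackey}
a(\xi_L)=a(\xi)_L,\qquad a(\xi\circ{}^tp)=N_{E/E_0}\,a(\xi).
\end{equation}
\end{num}

\begin{prop}\label{prop:Fphi}
The formulas
\[
(\alpha^*a)(x)=a(\alpha\circ x),\qquad(\epsilon b)(x,u)=\{u\}\,b(x),
\]
for $\alpha\in c(X,Y)$, $x\in X(E)$ and $u\in E^\times$, make $F^\phi$ a homotopy module, functorially in $\phi$.
\end{prop}

\begin{proof}
\emph{Transfers.} The rule $\alpha^*a$ satisfies (V1) by \eqref{eq:mackey}. For (V2), it suffices to show that, for $\xi\in c(\Spec\cO_v,Y)$, the element $a(\xi_E)$ is unramified and specializes to $a(\bar\xi)$. By linearity and normalization, we may assume $\xi=[\Spec B]$, where $B$ is the integral closure of $\cO_v$ in a finite extension $L$ and $\Spec B$ maps to $Y$. Let $y\in Y(L)$ and $y_w\in Y(\kappa(w))$, for $w|v$, be the induced points.

By (V2) for $a$ and (R3b), the element $a(\xi_E)=N_{L/E}\,a(y)$ is unramified. By (R2b), (R3b) and \eqref{eq:spec},
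\[
s_v\,a(\xi_E)=\sum_{w|v}N_{\kappa(w)/\kappa(v)}\,\partial_w\big(\{\pi\}a(y)\big)=\sum_{w|v}w(\pi)\,N_{\kappa(w)/\kappa(v)}\,a(y_w).
\]
This equals $a(\bar\xi)$ by \eqref{eq:cycle}, since $\bar\xi=[\Spec B/\pi]$.

\emph{Composition.} Let $\beta\in c(Y,Y')$ and $a\in F^\phi(Y')$. A closed point of $Y_E$, viewed as a correspondence, is $y\circ{}^tp$ with $y\in Y(L)$ and $p\colon\Spec L\to\Spec E$ finite. So \eqref{eq:mackey} gives $(\beta^*a)(\xi)=a(\beta\circ\xi)$ for all $0$-cycles $\xi$. Taking $\xi=\alpha\circ x$ gives $\alpha^*\beta^*=(\beta\circ\alpha)^*$. The action is additive in $\alpha$, and on graphs of morphisms it is the presheaf structure.

For the two remaining steps, let $X$ be connected with function field $E$. We identify sections with their generic values, by Proposition \ref{prop:values}.

\emph{Homotopy invariance.} By Theorem \ref{thm:rost}(i), a section $a\in F^\phi(\Aff^1_X)$ equals $c_{E(t)}$ for some $c\in\phi(E)$. By (V2) and (R3d), $c$ is the restriction of $a$ to $t=0$. So $c\in F^\phi(X)$, it is unique, and $a$ is its pullback.

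\emph{The map $\epsilon$.} The rule $\epsilon b$ satisfies (V1) by (R2a), and (V2) by \eqref{eq:spec}. It vanishes at $u=1$. The map $\epsilon$ commutes with transfers by (R2b). It is injective because $\partial_0(\{t\}b)=b$.

Let $a\in F^\phi(X\times\GG)$ vanish at $t=1$, and put $c=\partial_0a\in\phi(E)$. The element $a-\{t\}c$ is unramified on $\Aff^1_E$, so it is constant. It specializes to $0$ at $t=1$, so $a=\{t\}c$. Let $x\in X$ have codimension $1$. By (R3e) and (R3a), the vanishing of the residue of $a$ along $\overline{\{x\}}\times\GG$ means that $\{t\}(\partial_xc)_{\kappa(x)(t)}=0$. Applying $\partial_0$ gives $\partial_xc=0$. Thus $c\in F^\phi(X)$ and $a=\epsilon c$.
\end{proof}

\section{Equivalence of categories}

\subsection{The generic transform}

Let $F$ be a homotopy module. Write $\hat F$ for the system of groups $F(E)$, with their restrictions, norms and operators $\{u\}$. We now define its residues.

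\begin{num}\label{num:split}
Call $(E,v)$ \emph{split} if the $k$-algebra map $\cO_v\to\kappa(v)$ has a section. Given a section, $v$ is a rational point of the regular projective curve over $\kappa(v)$ with function field $E$. We then have the map $\Res_v\colon F(E)\to F(\kappa(v))$ of \ref{num:res}.

Every valuation has a split neighbourhood. Indeed, lift a separating transcendence basis of $\kappa(v)/k$ to $\cO_v$. It generates a subfield $K\subset\cO_v$ over which $\kappa(v)$ is finite and separable. Localize $\cO_v\otimes_K\kappa(v)$ at the kernel of its map to $\kappa(v)$. This neighbourhood is split, and so are all larger ones.
\end{num}

\begin{prop}\label{prop:residue}
Let $v$ be a valuation of $E$ and let $a\in F(E)$.
\begin{enumerate}
\item[(i)] Over some neighbourhood $(E_1,v_1)$, we can write
\begin{equation}\label{eq:normal}
a=a_0+\{\pi\}b,\qquad a_0,b\in F(\cO_{v_1}),\quad v_1(\pi)=1.
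\end{equation}
\item[(ii)] The element $\partial_va:=\bar b\in F(\kappa(v))$ is independent of all choices. It equals $\Res_v(a)$ if $(E,v)$ is split.
\item[(iii)] The homomorphism $\partial_v$ has kernel $F(\cO_v)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), apply \ref{prop:curve}(iv) to a split neighbourhood. Any two expressions \eqref{eq:normal} hold over a common split neighbourhood $(E_2,v_2)$. There both reductions equal $\Res_{v_2}(a)$, by \ref{prop:curve}(i) and (iii). If $(E,v)$ is split, \ref{prop:curve}(iv) allows $E_1=E$ and $b=\Res_v(a)$. This proves (ii).

Clearly $\partial_v$ is additive and vanishes on $F(\cO_v)$. Conversely, if $\partial_va=0$, then $a\in F(\cO_{v_1})$ for a split neighbourhood, by \ref{prop:curve}(iv). Spread $\cO_v\to\cO_{v_1}$ out to an \'etale map $X_1\to X$ of connected smooth schemes, with prime divisors $Z_1$ and $Z$ corresponding to $v_1$ and $v$. After shrinking, $Z_1$ is the preimage of $Z$ and maps isomorphically onto it, and $a$ extends both to $X-Z$ and to $X_1$. The two extensions agree on $X_1-Z_1$ by \eqref{eq:inter}. Since $F$ is a Nisnevich sheaf, they glue to a section over $X$.
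\end{proof}

\begin{prop}\label{prop:Fhat}
With these residues, $\hat F$ is a cycle module, functorially in $F$.
\end{prop}

\begin{proof}
Rules (R1a), (R1b) and (R1c) are instances of \eqref{eq:spans}.

\emph{Rules} (R3a), (R3c), (R3d), (R3e). By definition and Lemma \ref{lm:units}(i),
\[
\partial_v(a_0+\{f\}b)=v_1(f)\,\bar b
\]
whenever $a_0,b\in F(\cO_{v_1})$ and $f\in E_1^\times$. If $w$ extends $v$, every neighbourhood of $v$ maps to a neighbourhood of $w$, so restricting \eqref{eq:normal} gives (R3a). Elements coming from a subfield of the valuation ring are regular, which gives (R3c) and (R3d). Multiplying \eqref{eq:normal} by a unit gives $\{u\}a=\{u\}a_0-\{\pi\}\{u\}b$, whence (R3e).

\emph{Rule} (R3b). Let $L/E$ be finite, let $a\in F(L)$, and let $B$ be the integral closure of $\cO_v$ in $L$. For a neighbourhood $(E_1,v_1)$, the algebra $L\otimes_EE_1$ is a product of fields $L_j$. The ring $B\otimes_{\cO_v}\cO_{v_1}$ is the product of the integral closures of $\cO_{v_1}$ in the $L_j$. Its maximal ideals correspond bijectively to the valuations $w|v$, and its local rings at them are neighbourhoods of these valuations. Residues are unchanged on passing to a neighbourhood. So by (R1c) it suffices to prove (R3b) for the elements $a_{L_j}$ and the extensions $L_j/E_1$.

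Since $B\otimes_{\cO_v}\cO_v^h=\prod_w\cO_w^h$, the neighbourhoods of $w$ so obtained are cofinal. We may therefore assume that $(E,v)$ is split and that, for each $w$, we have $a=a_w+\{\pi_w\}b_w$ with $a_w,b_w\in F(\cO_w)$. View $E$ and $L$ as function fields of curves over $\kappa(v)$. Parts (i)--(iii) of Proposition \ref{prop:curve} give
\[
\partial_vN_{L/E}\,a=\Res_v(N_{L/E}\,a)=\sum_{w|v}\Res_w(a)=\sum_{w|v}N_{\kappa(w)/\kappa(v)}(\bar b_w),
\]
and $\bar b_w=\partial_wa$.

\emph{The affine line.} An element $a\in F(E(t))$ is regular on $\{Q\ne0\}\subset\Aff^1_E$ for some nonconstant polynomial $Q$. So it has finitely many nonzero residues. By \ref{prop:residue}(iii) and \eqref{eq:inter},
\begin{equation}\label{eq:H}
a\text{ is unramified on }\Aff^1_E\iff a\in F(\Aff^1_E)=F(E).
\end{equation}
In general, the norm of $a$ along $Q\colon\PP^1_E\to\PP^1_E$ is regular on $\mathbb G_{m,E}$. By \eqref{eq:Gm}, its residues at $0$ and $\infty$ are opposite. Hence (R3b) gives
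\begin{equation}\label{eq:rec}
\sum_{z\in\Aff^1_E}N_{\kappa(z)/E}\,\partial_za=-\partial_\infty a.
\end{equation}

\emph{The Steinberg relation.} Let $b\in F(E)$ and put $c=\{t\}\{1-t\}b\in F(\Aff^1_E-\{0,1\})$. Its residues at $0$ and $1$ are $\pm\{1\}b=0$, so $c$ is constant by \eqref{eq:H}. It is therefore fixed by every $E$-endomorphism of $E(t)$. The substitution $t\mapsto1-t$ gives $c=-c$. The substitutions $t\mapsto t^2$ and $t\mapsto-t$ give
\[
c=\{t^2\}\{1-t^2\}b=2\{t\}\{1-t\}b+2\{-t\}\{1+t\}b=4c.
\]
Thus $c=0$. Evaluating at $u\in E-\{0,1\}$ gives $\{u\}\{1-u\}b=0$. So $F(E)$ is a $K_*^M(E)$-module. Rule (R2a) is clear, and (R2b) follows from Lemma \ref{lm:units}(iii).

\emph{Rule} (R2c). By transitivity of norms, we may assume $L=\kappa(z)$ for a closed point $z$ of $\Aff^1_E$. Recall how the norm of $y\in K_*^M(L)$ is defined \cite[\S\S7.2--7.3]{GS}. There is a class $\tilde y\in K_*^M(E(t))$ with residue $y$ at $z$ and no other residue on $\Aff^1_E$, and $N_{L/E}(y)=-\partial_\infty\tilde y$.

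Let $b\in F(E)$ and let $x$ be a closed point of $\PP^1_E$. The class $\tilde y$ is an integral combination of symbols $\{u_0,\dots,u_r\}$ and $\{\pi,u_1,\dots,u_r\}$, where the $u_i$ are units and $\pi$ is a uniformizer at $x$. The definition of residues then gives $\partial_x(\tilde y\,b)=\partial_x(\tilde y)\,b_{\kappa(x)}$. So \eqref{eq:rec}, applied to $\tilde y\,b$, reads $N_{L/E}(y\,b_L)=N_{L/E}(y)\,b$.

Thus $\hat F$ is a cycle premodule. It has finitely many residues on the line and satisfies \eqref{eq:rec}, so it is a cycle module by Theorem \ref{thm:rost}(ii). A morphism of homotopy modules preserves the expressions \eqref{eq:normal}, so it commutes with residues.
\end{proof}

\subsection{Theorem and proof}

\begin{thm}\label{thm:main}
The functors
\[
\hmtr\to\modl,\quad F\mapsto\hat F,\qquad\text{and}\qquad
\modl\to\hmtr,\quad\phi\mapsto F^\phi\simeq A^0(-,\phi),
\]
are quasi-inverse equivalences of categories.
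\end{thm}

\begin{proof}
\emph{First isomorphism.} Let $\phi$ be a cycle module. Taking generic values gives a map $F^\phi(E)\to\phi(E)$, natural in $\phi$. It is bijective by Proposition \ref{prop:values} and (FD).

For $a\in F^\phi(Y)$ and $\xi\in c(\Spec E,Y)$, this map sends $\xi^*a$ to $a(\xi)$. It therefore commutes with restrictions and norms and, by the formula for $\epsilon$, with the operators $\{u\}$. To compare residues, (R3a) lets us pass to a neighbourhood in which $a=a_0+\{\pi\}b$, with $a_0$ and $b$ regular. By (V2), the residue of $a$ computed in $\phi$ is $s_v(b)=\bar b$. This is by definition its residue in $\widehat{F^\phi}$. Hence $\widehat{F^\phi}\simeq\phi$.

\emph{Second isomorphism.} Let $F$ be a homotopy module. Send $a\in F(X)$ to the rule $x\mapsto x^*a$. Condition (V1) is clear, and (V2) holds by the definition of $\partial_v$. We obtain a map $F\to F^{\hat F}$, natural in $F$.

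It commutes with transfers, because $\xi^*a=\sum n_iN_{\kappa(y_i)/E}(y_i^*a)$ for a $0$-cycle $\xi=\sum n_iy_i$. It commutes with $\epsilon$, because $(x,u)^*\epsilon(b)=\{u\}x^*b$. On a function field, its composite with the first isomorphism is the identity of $F(E)$. So it is bijective on function fields, and it is an isomorphism by \ref{num:inj}.
\end{proof}

\section{Complement: the original functors}

It remains to see that Theorem \ref{thm:main} concerns the same functors as \cite{Deg11}. The underlying groups are the same, as are the restrictions, norms and operators $\{u\}$ on $\hat F$. On $A^0(-,\phi)$, the map $\epsilon$ is in both cases inverse to the residue at $t=0$. The residues and the transfers are determined by the following properties.

\begin{prop}\label{prop:unique}
\leavevmode
\begin{enumerate}
\item[(i)] The residues of $\hat F$ are the only ones that vanish on $F(\cO_v)$ and satisfy \textup{(R3a)} and \textup{(R3d)}.
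\item[(ii)] There is only one structure of presheaf with transfers on $A^0(-,\phi)$ such that, between connected smooth schemes, flat morphisms act by restriction, inclusions of principal divisors act by specialization, and transposes of finite surjective morphisms act by the norm.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By (R3a) we may assume $v$ split. Then $a=a_0+\{\pi\}c$ with $a_0$ regular and $c\in F(\kappa(v))$, by \ref{prop:curve}(iv). By (R3d) the residue of $a$ must be $c$.

(ii) Our structure has these properties by (V1), (V2) and \ref{num:cycles}. For uniqueness we use the same reduction as \cite{Deg11}. Restriction to a dense open subset is injective on $A^0$, so we may shrink the source of a correspondence. By generic smoothness, a prime correspondence then becomes $q\circ{}^tp$, where $p$ and $q$ are morphisms of connected smooth schemes and $p$ is finite surjective. The morphism $q$ is its graph followed by a flat projection. After shrinking, the graph is a composite of inclusions of smooth principal divisors.
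\end{proof}

The residues of \cite{Deg11} satisfy Rost's rules. They are boundary maps of localization sequences, so they vanish on $F(\cO_v)$. The transfers used there have the three properties in (ii); see \cite[\S2.2]{Deg11} and the proof of the main theorem there. Hence the two pairs of functors agree.

\begin{thebibliography}{MVW06}

\bibitem[D\'eg06]{Deg06} F. D\'eglise, \emph{Transferts sur les groupes de Chow \`a coefficients}, Math. Z. \textbf{252} (2006), 315--343.

\bibitem[D\'eg08]{Deg08} F. D\'eglise, \emph{Motifs g\'en\'eriques}, Rend. Sem. Mat. Univ. Padova \textbf{119} (2008), 173--244.

\bibitem[D\'eg11]{Deg11} F. D\'eglise, \emph{Modules homotopiques}, Doc. Math. \textbf{16} (2011), 411--455; arXiv:0904.4747.

\bibitem[Fel21]{Fel} N. Feld, \emph{Morel homotopy modules and Milnor--Witt cycle modules}, Doc. Math. \textbf{26} (2021), 617--659; arXiv:1912.12680.

\bibitem[GS06]{GS} P. Gille and T. Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge Univ. Press, 2006.

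\bibitem[HKK17]{HKK} A. Huber, S. Kebekus and S. Kelly, \emph{Differential forms in positive characteristic avoiding resolution of singularities}, Bull. Soc. Math. France \textbf{145} (2017); arXiv:1407.5786.

\bibitem[IR17]{IR} F. Ivorra and K. R\"ulling, \emph{K-groups of reciprocity functors}, J. Algebraic Geom. \textbf{26} (2017); arXiv:1209.1217.

\bibitem[KY13]{KY} B. Kahn and T. Yamazaki, \emph{Voevodsky's motives and Weil reciprocity}, Duke Math. J. \textbf{162} (2013); arXiv:1108.2764.

\bibitem[MVW06]{MVW} C. Mazza, V. Voevodsky and C. Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monographs 2, Amer. Math. Soc., 2006.

\bibitem[Mer08]{Mer} A. Merkurjev, \emph{Unramified elements in cycle modules}, J. London Math. Soc. \textbf{78} (2008), 51--64.

\bibitem[Mor12]{Mor} F. Morel, \emph{$\Aff^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

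\bibitem[Pir18]{Pir} R. Pirisi, \emph{Cohomological invariants of algebraic stacks}, Trans. Amer. Math. Soc. \textbf{370} (2018); arXiv:1412.0554.

\bibitem[Ros96]{Ros} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996), 319--393.

\bibitem[Ser00]{Ser} J.-P. Serre, \emph{Local algebra}, Springer, 2000.

\bibitem[SV96]{SV} A. Suslin and V. Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. \textbf{123} (1996), 61--94.

\bibitem[Voe00]{Voe} V. Voevodsky, \emph{Cohomological theory of presheaves with transfers}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, Princeton Univ. Press, 2000, 87--137.

\end{thebibliography}

\end{document}
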